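\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Inverting the odd Lie representations by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sundaram found the plethystic inverse of the sum of the odd Lie
characteristics, confirming a conjecture of Stanley. We obtain her theorem
by separating the terms of even and odd degree in Witt's product identity.
Separating real and imaginary parts instead gives her companion theorem for
the alternating sum. The proofs start from the definitions, and need neither
the M\"obius function nor a closed form for the inverse.
\end{abstract}

\maketitle

\section{Introduction}

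Let $c$ be an $n$-cycle in the symmetric group $S_n$, and let $\zeta$ be a
primitive $n$th root of unity. The character $c\mapsto\zeta$ of
$\langle c\rangle$ induces the Lie representation of $S_n$, whose Frobenius
characteristic is written $Lie_n$. Let $e_n$ and $p_n$ be the elementary and
power-sum symmetric functions. This note gives short proofs of two theorems
of Sundaram \cite[Theorems 1.1 and 1.2]{Su}. The first was conjectured by
Stanley.

\begin{thm}\label{Odd}
The plethystic inverse of
\[
Lie_{odd}=\sum_{n\ge0}Lie_{2n+1}
\qquad\text{is}\qquad
\frac{E_{odd}}{E_{even}}
=\frac{e_1+e_3+e_5+\cdots}{1+e_2+e_4+\cdots}.
\]
\end{thm}

The second is its alternating counterpart.

\begin{thm}\label{Alt}
The plethystic inverse of
\[
Lie^{alt}_{odd}=\sum_{n\ge0}(-1)^nLie_{2n+1}
\qquad\text{is}\qquad
\frac{E^{alt}_{odd}}{E^{alt}_{even}}
=\frac{e_1-e_3+e_5-\cdots}{1-e_2+e_4-\cdots}.
\]
\end{thm}

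In \cite{Su}, the first quotient is rewritten as the hyperbolic tangent of a
series in the odd power sums. The M\"obius formula for $Lie_n$ is substituted
into that series, and the resulting triple sum is reduced to
$\operatorname{arctanh}p_1$. The second theorem takes another such
computation, with the tangent and an analysis of signs.

We need none of these steps. Witt's identity writes $1-p_1$ as a product with
one factor for each monomial of $\sum_n Lie_n$. The factors of odd degree
multiply to $(E_{even}-E_{odd})[Lie_{odd}]$. The others can be ignored,
because multiplying a series by an even series does not change the ratio of
its odd part to its even part. This is the whole proof of Theorem~\ref{Odd}.
Witt's identity itself takes one line, which we include.

The closest earlier argument is that of Elizalde \cite[Section 3]{E}, who
splits the same product into its odd and even factors to reprove a theorem of
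Adin, Heged\H{u}s and Roichman \cite{AHR} on descent sets.
Proposition~\ref{Split} below is a plethystic form of their identity. Our
contribution is to observe that it gives Theorem~\ref{Odd} at once, and to
adapt the splitting to Theorem~\ref{Alt}. We have not found either point in
the literature.

\section{Preliminary facts}

We work with formal power series in $x_1,x_2,\ldots$, and allow symmetric
functions to have terms of unbounded degree. Let $g=\sum_m a_m m$ be a
symmetric function with no constant term, expanded in monomials $m$ with
integer coefficients $a_m$. By definition \cite[Chapter I, Section 8]{M},
the plethysm $f\mapsto f[g]$ is the ring homomorphism, compatible with
infinite sums, such that
\begin{equation}\label{Pleth}
\sum_{k\ge0}t^k e_k[g]=\prod_m(1+tm)^{a_m}.
\end{equation}
Plethysm is associative, with identity element $p_1$.

As usual, when $g=p_1+(\text{terms of higher degree})$, an inverse need only
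be checked on one side. Indeed $f[g]$ then has the same lowest homogeneous
component as $f$, so $f\mapsto f[g]$ is injective. If $f[g]=p_1$, then
$(g[f])[g]=g=p_1[g]$, and hence $g[f]=p_1$. This applies to both $Lie_{odd}$
and $Lie^{alt}_{odd}$.

For a word $w=w_1\cdots w_n$ in the positive integers, with $n\ge1$, put
$|w|=n$ and $x^w=x_{w_1}\cdots x_{w_n}$. Call $w$ \emph{primitive} if its $n$
rotations are distinct. Every word is a power $u^k$ of a unique primitive word
$u$, namely its prefix whose length is the number of its distinct rotations.
Choose one word from each rotation class of primitive words (for example, the
Lyndon word). \emph{The letter $\ell$ will always range over these
representatives.}

The next two identities are classical. The second is Witt's identity
\cite{W}, which in view of the first is also Thrall's decomposition of the
regular representation \cite{T}. See \cite{R} and
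\cite[Exercises 7.88--7.89]{St}. We give the standard counting arguments.

\begin{prop}\label{Words}
We have
\begin{gather}
Lie_n=\sum_{|\ell|=n}x^\ell,\label{Lie}\\
\prod_\ell(1-x^\ell)=1-p_1.\label{Witt}
\end{gather}
\end{prop}

\begin{proof}
Let $c$ act on words of length $n$ by rotation. The formula for an induced
character gives
$Lie_n=\frac1n\sum_{j=0}^{n-1}\zeta^j p_{\operatorname{type}(c^j)}$, and
$p_{\operatorname{type}(c^j)}$ is the sum of $x^w$ over the words fixed by
$c^j$. A word with $d$ distinct rotations is fixed by $c^j$ exactly when
$d\mid j$. It is therefore counted with weight
$\frac1n(1+\zeta^d+\cdots+\zeta^{n-d})$, which is $\frac1n$ if $d=n$ and $0$
otherwise. This proves \eqref{Lie}.

Next, writing each word as $w=u^k$ with $u$ primitive, we get
\[
\sum_{n\ge1}\frac{p_1^n}{n}
=\sum_w\frac{x^w}{|w|}
=\sum_{u}\sum_{k\ge1}\frac{(x^u)^k}{k\,|u|}
=\sum_\ell\sum_{k\ge1}\frac{(x^\ell)^k}{k}.
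\]
The two ends are $-\log(1-p_1)$ and $-\log\prod_\ell(1-x^\ell)$, which proves
\eqref{Witt}.
\end{proof}

\section{Proofs of Theorems \ref{Odd} and \ref{Alt}}

We evaluate the numerator and the denominator in Theorem~\ref{Odd}
separately.

\begin{prop}[cf.\ \cite{AHR,E}]\label{Split}
Let $K=\prod_{|\ell|\text{ even}}(1-x^\ell)^{-1}$. Then
\[
E_{even}[Lie_{odd}]=K
\qquad\text{and}\qquad
E_{odd}[Lie_{odd}]=p_1K.
\]
\end{prop}

\begin{proof}
Put $t=-1$ in \eqref{Pleth}, and use \eqref{Lie} and \eqref{Witt}:
\[
E_{even}[Lie_{odd}]-E_{odd}[Lie_{odd}]
=\prod_{|\ell|\text{ odd}}(1-x^\ell)
=K-p_1K.
\]
Each monomial of $e_k[Lie_{odd}]$ is a product of $k$ monomials of odd
degree, so its degree has the parity of $k$. Each monomial of $K$ has even
degree. Now equate the terms of even degree, and those of odd degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Odd}]
Dividing gives $(E_{odd}/E_{even})[Lie_{odd}]=p_1K/K=p_1$.
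\end{proof}

Sundaram's decomposition of the regular representation into hooks
\cite[Proposition 3.3]{Su} can be read off as well.

\begin{cor}
Let $H\!k$ be the sum of the Schur functions of all nonempty hook shapes. Then
$H\!k[Lie_{odd}]=\sum_{n\ge1}p_1^n$.
\end{cor}

\begin{proof}
Let $H=(E_{even}-E_{odd})^{-1}$ be the sum of the complete homogeneous
symmetric functions. By the Pieri rule, $He_k$ is the sum of the hooks with
$k$ or $k+1$ rows when $k\ge1$, so $H\!k=HE_{odd}$. Hence
$H\!k[Lie_{odd}]=p_1K/(K-p_1K)=p_1/(1-p_1)$.
\end{proof}

For the alternating sum, real and imaginary parts take the place of even and
odd parts. Below, $i=\sqrt{-1}$ and congruences are modulo $4$.

\begin{proof}[Proof of Theorem~\ref{Alt}]
Let $A=E^{alt}_{even}[Lie^{alt}_{odd}]$ and
$B=E^{alt}_{odd}[Lie^{alt}_{odd}]$. Putting $t=-i$ in \eqref{Pleth} and using
\eqref{Lie} gives
\[
A-iB=\prod_{|\ell|\equiv1}(1-ix^\ell)\prod_{|\ell|\equiv3}(1-ix^\ell)^{-1}.
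\]
Replacing every $x_j$ by $ix_j$ in \eqref{Witt} gives
\[
1-ip_1=\prod_{|\ell|\equiv1}(1-ix^\ell)\prod_{|\ell|\equiv3}(1+ix^\ell)
\prod_{|\ell|\text{ even}}(1-i^{|\ell|}x^\ell).
\]
Thus $1-ip_1=(A-iB)M$, where
\[
M=\prod_{|\ell|\equiv3}\bigl(1+(x^\ell)^2\bigr)
\prod_{|\ell|\text{ even}}(1-i^{|\ell|}x^\ell).
\]
The series $A$, $B$ and $M$ have real coefficients. Therefore $AM=1$ and
$BM=p_1$, and so $B/A=p_1$.
\end{proof}

\begin{remark}
One may also define $Lie_n$ as the character of the degree $n$ part of the
free Lie algebra. In that setting, let $\ell$ range over a basis of Lie
monomials, with $x^\ell$ recording the generators that occur. Then \eqref{Lie}
is the definition, and \eqref{Witt} is the Poincar\'e--Birkhoff--Witt theorem
for the free associative algebra, read on characters. The proofs in this
section apply unchanged. The formula
$Lie_n=\frac1n\sum_{d\mid n}\mu(d)p_d^{n/d}$, from which \cite{Su} starts, is
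customarily derived from \eqref{Witt} by M\"obius inversion. Working with
\eqref{Witt} directly avoids making that inversion and then undoing it.
\end{remark}

\end{document}
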